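# The Number of Factors in Wreath Products of Distributive Forest Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propositional Dynamic Logic (PDL) on finite forests corresponds to iterated wreath products of finite distributive forest algebras. Hahn, Krebs and Straubing (2018) proved that a finite algebra satisfying the 2-fold iterated distributive law divides such a product with four factors, and that this law is decidable. We show that for every $k\ge2$ the $k$-fold law guarantees a decomposition with $3k-3$ factors, and that $2k-1$ factors can be necessary. The number of factors is thus linear in $k$, and is exactly three for $k=2$. We also show that decidability stops at $k=2$. For every $k\ge 3$, both the $k$-fold law and the existence of a decomposition with $k$ factors are undecidable.

## 1 Introduction

### 1.1 Motivation

Algebra has supplied effective descriptions of the expressive power of many logics on words. Much less is known for trees. Bojańczyk, Straubing and Walukiewicz [2] showed that a forest language is definable in PDL exactly when it is recognized by a wreath product of finite distributive forest algebras. Each factor corresponds to one layer of quantification over paths. Definability in extensions of PDL has recently been decided for a restricted class of languages of infinite trees [1].

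Straubing [10] observed that a product of $k$ distributive algebras obeys a $k$-fold iterated distributive law. Hahn, Krebs and Straubing [4] proved a converse for $k=2$: every finite 2-distributive algebra divides a product of four finite distributive algebras. They gave an example that needs three factors, proved that 2-distributivity is decidable, and left the case $k>2$ open.

We study how many factors the $k$-fold law requires. Let $n(k)$ be the least number such that every finite $k$-distributive algebra divides a wreath product of $n(k)$ finite distributive algebras. Even if all these algebras recognize only PDL languages, it is not evident that $n(k)$ exists, since the number of factors could grow with the algebra. We prove
$$2k-1\;\le\; n(k)\;\le\; 3k-3\qquad(k\ge2).$$
The bounds coincide for $k=2$. For larger $k$ they give the order of growth, but not the exact value.

We then show that the decidability theorem of [4] cannot be extended by even one level. For each $k\ge3$, no decidable class lies between the divisors of products of $k$ finite distributive algebras and the $k$-distributive algebras.

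The proof of the upper bound keeps the architecture of [4], which combines a separation lemma with a Local-Global theorem. The idea of following paths through an automaton and completing them with witness forests also comes from there. To iterate this construction, we approximate infinite, better-quasi-ordered families of languages all at once. Extracting separators from finitely described invariants is familiar from well-structured transition systems [3].

### 1.2 Outline of the paper

Section 2 describes wreath products in terms of paths, and Section 3 does the same for $k$-distributivity. Section 4 introduces approximators. Section 5 proves the bounds on $n(k)$, using two lemmas proved in the appendices. Section 6 proves undecidability, and Section 7 discusses what remains open.

## 2 Background on Forests and Wreath Products

**Forests.** Fix a finite alphabet $\Sigma$. A *forest* is a finite set of trees, and a *tree* has the form $af$, with $a\in\Sigma$ and $f$ a forest. We write $H$ for the set of forests, $+$ for union and $0$ for the empty forest. We put $a^{-1}f=\sum_{ag\in f}g$.

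A *congruence* is an equivalence on $H$ compatible with $+$ and with each map $f\mapsto af$. Since $f+f=f$, its classes are closed under $+$. A language is *$\theta$-invariant* if it is a union of classes of $\theta$. It is *regular* if it is invariant under a congruence of finite index. The coarsest such congruence gives its *syntactic algebra*.

**Forest algebras.** We use the definitions of [2, 4]. A forest algebra consists of a monoid of forest types, written additively, and a monoid of context types acting faithfully on it. As in [4], addition is always commutative and idempotent. The free forest algebra is $\Sigma^\Delta$. An algebra *divides* another if it is a quotient of a subalgebra of it. It is *distributive* if it satisfies $v(h+h')=vh+vh'$. The wreath product of $(H_1,V_1)$ and $(H_2,V_2)$ is $(H_1\times H_2,\,V_1^{H_2}\times V_2)$, with action $(F,v)(h_1,h_2)=(F(h_2)h_1,vh_2)$.

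**Definition 1 (Trails, Paths).** A *trail* of $f$ is a sequence $f_0,a_1,f_1,\dots,a_n,f_n$ with $n\ge0$, $f_0=f$ and $a_if_i\in f_{i-1}$. For a congruence $\theta$, its *$\theta$-path* is the word $(a_1,[f_1]_\theta)\cdots(a_n,[f_n]_\theta)$. Let $\Pi_\theta(f)$ be the set of $\theta$-paths of $f$.

The congruence $D\theta$ relates $f$ and $g$ if $f\mathrel\theta g$ and $\Pi_\theta(f)=\Pi_\theta(g)$. Let $\equiv_0$ be the total relation, and let ${\equiv_{j+1}}=D{\equiv_j}$.

Thus $f\equiv_1g$ means that $f$ and $g$ have the same set $\pi(f)\subseteq\Sigma^*$ of ordinary paths. The relations $\equiv_j$ are analogous to Milner's approximants of observational equivalence [7].

**Lemma 2.** $D\theta$ is the least congruence containing all pairs $(a(f+g),\,af+ag)$ with $f\mathrel\theta g$. Moreover, $\Pi_\theta(f)=\Pi_\theta(g)$ alone implies $f\mathrel{D\theta}g$.

*Proof.* These pairs belong to $D\theta$. Modulo the congruence they generate, $f$ equals $\sum_{(a,b)}af_{a,b}$. Here $(a,b)$ ranges over the paths of length one in $\Pi_\theta(f)$, and $f_{a,b}$ is the sum of all $g\in b$ with $ag\in f$. We have $\Pi_\theta(f_{a,b})=\{w:(a,b)w\in\Pi_\theta(f)\}$. By induction on height, the generated congruence relates any two forests with the same $\theta$-paths. ∎

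**Definition 3 (Levels).** Let $\mu$ be a morphism from $(\Sigma\times H/\theta)^*$ to a finite monoid. The congruence $\theta_\mu$ relates $f$ and $g$ if $f\mathrel\theta g$ and $\mu\Pi_\theta(f)=\mu\Pi_\theta(g)$. The total relation has *level* $0$, and $\theta_\mu$ has level $\ell+1$ if $\theta$ has level $\ell$. A language has level $\ell$ if it is invariant under a congruence of level $\ell$.

By induction, two congruences of level $\ell$ have a common refinement of level $\ell$. So the languages of level $\ell$ form a Boolean algebra. They are regular and $\equiv_\ell$-invariant, and they also have level $\ell+1$. The following is a form of the characterization in [2].

**Proposition 4.** Let $\phi$ map $\Sigma^\Delta$ onto a finite forest algebra $\mathfrak F$, and let $\ell\ge1$. Then $\mathfrak F$ divides a wreath product of $\ell$ finite distributive algebras if and only if every language $\phi^{-1}(h)$ has level $\ell$.

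*Proof.* Let $\mu$ take values in $M$. The subsets of $M$ containing $1$, under union and with the contexts $X\mapsto Z\cup mX$, form a finite distributive algebra. In its wreath product with an algebra computing $\theta$, let the letter $a$ act over the class $b$ by $X\mapsto\{1\}\cup\mu(a,b)X$. This computes $\theta_\mu$. Induction gives the 'if' direction.

Conversely, consider a morphism into $(H_1,V_1)\wr\mathfrak G$ with distributive left factor. Let $\theta$ be the congruence induced by $\mathfrak G$, and let $\mu(a,b)\in V_1$ be the context by which $a$ acts over $b$. By distributivity and induction, the first coordinate of $f$ is $\sum_{w\in\Pi_\theta(f)}\mu(w)0$. So the image of $f$ depends only on its $\theta_\mu$-class. Induction on the number of factors completes the proof. ∎

**Definition 5 (Universal Languages).** Consider a finite word automaton that reads trails. It sees the letters $a_i$, and it sees whether each $f_i$ belongs to finitely many given languages, its *tests*. If the tests belong to a class $\mathcal C$, the set of forests all of whose trails are accepted is called *universal over $\mathcal C$*.

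**Proposition 6.**

1. If the tests have level $\ell$, are $\equiv_\ell$-invariant, or are regular, then the universal language has level $\ell+1$, is $\equiv_{\ell+1}$-invariant, or is effectively regular, respectively.
2. Taking preimages under $f\mapsto a^{-1}f$ preserves level $\ell$, $\equiv_\ell$-invariance and regularity.

*Proof.* (1) If the tests are $\theta$-invariant, the language is $\theta_\mu$-invariant, where $\mu$ is the transition morphism of the automaton.

(2) The set $\Pi_\theta(a^{-1}f)$ consists of the empty word and all $w$ with $(a,b)w\in\Pi_\theta(f)$ for some $b$. The first two claims follow by induction on $\ell$. For the third, the pair of $\theta$-classes of $f$ and $a^{-1}f$ defines a congruence. ∎

## 3 $k$-Distributive Forest Algebras

We use the definition of [4, Section 8]. Let $\sim_0$ be the total relation. Let $\sim_{j+1}$ be the least congruence relating $v(f+g)$ to $vf+vg$ for all contexts $v$ and all $f\sim_jg$. A forest algebra is *$k$-distributive* if every morphism into it from a free forest algebra identifies $\sim_k$-equivalent forests.

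**Proposition 7.** The congruences $\sim_k$ and $\equiv_k$ coincide. If $\phi$ maps $\Sigma^\Delta$ onto $\mathfrak F$, then $\mathfrak F$ is $k$-distributive if and only if every $\phi^{-1}(h)$ is $\equiv_k$-invariant.

*Proof.* If $f\mathrel\theta g$, then $v(f+g)\mathrel{D\theta}vf+vg$, by Lemma 2 and induction on $v$. Lemma 2 and induction on $k$ now give the first claim. Any morphism from a free algebra into $\mathfrak F$ has the form $\phi\eta$, where $\eta$ substitutes contexts for letters. By induction on $k$, such an $\eta$ preserves $\sim_k$. This gives the second claim. ∎

## 4 Better-Quasi-Orders and Approximators

We use the following standard facts about better-quasi-orders (BQOs) [5, 6, 8].

- Every subset $X$ of a BQO has a finite subset $X_0$ such that each element of $X$ lies above an element of $X_0$.
- Finite quasi-orders are BQOs. So are subsets, finite products, finite disjoint unions and order-preserving images of BQOs.
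- The finite words over a BQO form a BQO, where $u\le v$ if $u$ is letterwise below a scattered subword of $v$.
- The finite subsets of a BQO form a BQO, where $S\le S'$ if every element of $S$ is below an element of $S'$ and every element of $S'$ is above an element of $S$.

**Definition 8 (Families, Terms).** A *$j$-set* is a $\equiv_j$-invariant language closed under $+$, possibly empty. A *$j$-family* is a collection $\mathcal Q$ of $j$-sets that is a BQO when $Y\le Y'$ means $Y\supseteq Y'$. It is *complete* if it contains $\emptyset$ and $H$ and is closed under finite intersections.

A *term set* over $\mathcal Q$ is obtained from $\mathcal Q$ and from finite sets ordered by equality, by finitely many applications of products, disjoint unions, finite words and finite subsets. A map $J$ from terms to languages is *antitone* if $t\le t'$ implies $J(t)\supseteq J(t')$.

Every term set is a BQO. If an antitone map has $i$-sets as values, these values therefore form an $i$-family. In particular, every family extends to a complete one. We write $[X]_j$ for the closure of a language $X$ under $\equiv_j$. It is a $j$-set whenever $X$ is closed under $+$.

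**Lemma 9 (Finite Basis).** Let $J$ be an antitone map with finite range on a term set over a complete family $\mathcal Q$.

1. There is a finite set $\mathcal B$ of terms such that every term $t$ lies above some $t_0\in\mathcal B$ with $J(t_0)=J(t)$.
2. There is a closure operator $Y\mapsto\overline Y\supseteq Y$ on $\mathcal Q$, with finite range, such that $J(\overline t)=J(t)$ for all $t$. Here $\overline t$ results from closing each member of $\mathcal Q$ that occurs in $t$.

*Proof.* For (1), apply the first fact above to each fibre of $J$. For (2), let $\overline Y$ be the intersection of those members of $\mathcal Q$ that occur in $\mathcal B$ and contain $Y$. If $t_0\in\mathcal B$ and $t_0\le t$, then $t_0\le\overline t\le t$. Now use (1). ∎

Let $\Gamma$ be a finite set of pairs $(a,Y)$, with $a$ a letter and $Y$ a language. A tree $ag$ *matches* $(a,Y)$ if $g\in Y$. Let $\langle\Gamma\rangle$ be the set of forests in which every tree matches a pair of $\Gamma$ and every pair of $\Gamma$ is matched.

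When working with a $(j+1)$-family, we write
$$f\sqsubseteq g\iff f\equiv_jg\ \text{ and }\ \Pi_{\equiv_j}(f)\subseteq\Pi_{\equiv_j}(g).$$
This quasi-order is compatible with $+$, and $f\sqsubseteq g$ implies $f+g\equiv_{j+1}g$. Put ${\uparrow}Z=\{g: f\sqsubseteq g\text{ for some }f\in Z\}$.

**Definition 10 (Approximators).** An *approximator of level $\ell$* for a family $\mathcal Q$ is a map $I$ from $\mathcal Q$ to languages of level $\ell$. It must have finite range, preserve inclusion, send $\emptyset$ (if present) to $\emptyset$, and satisfy the *sum rule*
$$\langle\Gamma\rangle\subseteq Y\ \Longrightarrow\ \langle I\Gamma\rangle\subseteq I(Y)$$
for all $Y\in\mathcal Q$ and finite $\Gamma\subseteq\Sigma\times\mathcal Q$. Here $I\Gamma=\{(a,I(X)):(a,X)\in\Gamma\}$.

It *respects intersections* if, for $n\ge1$,
$$Y_1\cap\dots\cap Y_n\subseteq Y\ \Longrightarrow\ I(Y_1)\cap\dots\cap I(Y_n)\subseteq I(Y).$$
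It *respects absorption* if, for finite $\Delta\subseteq\mathcal Q$,
$$\langle\Gamma\rangle\cap\bigcap_{Z\in\Delta}{\uparrow}Z\subseteq Y\ \Longrightarrow\ \langle I\Gamma\rangle\cap\bigcap_{Z\in\Delta}I(Z)\subseteq I(Y).$$

These properties pass to subfamilies, so we may always enlarge $\mathcal Q$. The members of $\mathcal Q$ need not be regular.

## 5 Main Result

**Theorem 11.** Let $k\ge2$.

1. Every finite $k$-distributive forest algebra divides a wreath product of $3k-3$ finite distributive forest algebras. In particular, it recognizes only PDL languages.
2. Some finite $k$-distributive forest algebra divides no wreath product of $2k-2$ finite distributive forest algebras.

In (1), a separation result supplies the $3k-4$ factors on the right, and a Local-Global argument supplies the last factor.

### 5.1 Separation Lemma

The next two lemmas are proved in Appendices A and B. Together they pass from $\equiv_j$ to $\equiv_{j+1}$ at a cost of three levels.

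**Lemma 12 (Absorption Lemma).** Suppose every $j$-family has an approximator of level $\ell$ respecting intersections. Then every $(j+1)$-family has an approximator of level $\ell+1$ respecting absorption.

**Lemma 13 (Intersection Lemma).** Suppose every $(j+1)$-family has an approximator of level $\ell$ respecting absorption. Then every $(j+1)$-family has an approximator $I$ of level $\ell+2$ respecting intersections. It can be chosen so that a language of level $\ell+1$ separates $I(Y)$ from $I(Y')$ whenever $Y\cap Y'=\emptyset$.

**Lemma 14 (Separation Lemma).** Let $k\ge1$, and let $L_1,L_2$ be regular languages with $[L_1]_k\cap[L_2]_k=\emptyset$. Then a language of level $3k-1$ separates $L_1$ from $L_2$.

*Proof.* The only $0$-sets are $\emptyset$ and $H$. So the identity is an approximator of level $0$ for any $0$-family, and it respects intersections. By Lemmas 12 and 13 and induction, every $k$-family has an approximator $I$ of level $3k$ under which the images of disjoint sets are separated at level $3k-1$.

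Choose a congruence $\kappa$ of finite index under which $L_1,L_2$ are invariant. Let $Y_f$ be the $\equiv_k$-closure of the $\kappa$-class of $f$. These finitely many sets form a $k$-family; take $I$ as above. For $\Gamma=\{(a,Y_g):ag\in f\}$, idempotency gives $\langle\Gamma\rangle\subseteq Y_f$. The sum rule and induction on height yield $f\in I(Y_f)$.

If $f\in L_1$ and $g\in L_2$, then $Y_f\cap Y_g=\emptyset$, so $I(Y_f)$ and $I(Y_g)$ are separated at level $3k-1$. A Boolean combination of these finitely many separators separates $L_1$ from $L_2$. ∎

### 5.2 Local Distributivity

The following lemma is the consequence of the Local-Global Theorem of [4] that we need. We include a direct proof.

**Lemma 15.** Let $\phi$ be a morphism onto a finite forest algebra, and let $\theta$ have level $\ell$. Suppose $\phi(a(f+g))=\phi(af+ag)$ whenever $f\mathrel\theta g$. Then each $\phi^{-1}(h)$ has level $\ell+1$.

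*Proof.* Let $P_h$ be the set of $\theta$-paths of forests with value $h$. Consider the automaton on the classes of $\theta\cap\ker\phi$ that moves from $[f]$ to $[g]$ on $(a,[g]_\theta)$ whenever $[f+ag]=[f]$. By induction on length, the words readable from a class are the $\theta$-paths of its members. So $P_h$ is regular, and the condition $\Pi_\theta(f)\subseteq P_h$ has level $\ell+1$.

Suppose this condition holds. Summing finitely many forests of value $h$ gives a forest $g$ of value $h$ with $\Pi_\theta(f+g)=\Pi_\theta(g)$. By Lemma 2, $\phi(f)+h=h$. Hence $\phi(f)$ is the least $h$, in the semilattice order, with $\Pi_\theta(f)\subseteq P_h$. ∎

### 5.3 Concluding the proof of the upper bound

*Proof of Theorem 11(1).* Let $\phi$ be a morphism from some $\Sigma^\Delta$ onto the algebra. Apply Lemma 14 to every pair $\phi^{-1}(h),\phi^{-1}(h')$ with disjoint $\equiv_{k-1}$-closures. Choose $\theta$ of level $3k-4$ under which all the separators are invariant.

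If $f\mathrel\theta g$, no separator distinguishes $f$ from $g$. So there are $f'\equiv_{k-1}g'$ with $\phi(f')=\phi(f)$ and $\phi(g')=\phi(g)$. By $k$-distributivity,
$$\phi(a(f+g))=\phi(a(f'+g'))=\phi(af'+ag')=\phi(af+ag).$$
Lemma 15 and Proposition 4 give a decomposition with $3k-3$ factors. ∎

### 5.4 The lower bound

Fix a letter $a$, and let $\Box L$ be the set of forests $f$ such that $g\in L$ for all $ag\in f$.

**Lemma 16.** Let $A,B$ be languages.

1. If $A$ and $B$ are universal over $\mathcal C$ and are separated by a member of $\mathcal C$, then $\Box(A\cup B)$ is universal over $\mathcal C$.
2. If $f\in A$, $g\in B$, $f\mathrel\theta g$ and $f+g\notin A\cup B$, then $\Box(A\cup B)$ is not $D\theta$-invariant.

*Proof.* (1) After an initial letter $a$, test the separator and run the automaton for $A$ or for $B$ accordingly. (2) The language contains $af+ag$ but not $a(f+g)$. ∎

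The next construction alternates two known devices. One is the comparison of maximal depths in the three-factor example of [4]. The other is the exchange of arguments used in inexpressibility proofs for Boolean formulas [2, 9].

**Lemma 17.** For each $j\ge1$ there are regular languages $A_j,B_j$ over $\{a,b,l,r\}$ with the following properties.

1. They are universal over the $\equiv_j$-invariant languages, and $[A_j]_j\cap B_j=\emptyset$.
2. Every congruence of level $2j-1$ relates some $f\in A_j$ and $g\in B_j$ with $f+g\notin A_j\cup B_j$.

*Proof.* We also construct regular languages $M_j\subseteq T_j$, for $j\ge0$, such that:

3. $T_j$ is $\equiv_{j+1}$-invariant, and $M_j=T_j\cap X_j$ for some $\equiv_j$-invariant $X_j$.
4. Every congruence of level $2j$ relates $e+bm$ to $e$, for some $m\in M_j$ and some sum $e$ of trees $bh$ with $h\in T_j\setminus M_j$.

Start with $T_0=M_0=H$ and $e=0$.

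*From $T_j,M_j$ to $A_{j+1},B_{j+1}$.* Call the last forest of a trail with letters $a^n$ a *node of depth $n$*. A node is *marked* if it contains a tree $bh$ with $h\in M_j$. Let $A_{j+1}$ consist of the forests such that:

- $h\in T_j$ for each tree $bh$ of each node;
- some node of positive depth is marked;
- each marked node of even depth has a marked node strictly below it.

Define $B_{j+1}$ in the same way, with odd depth in the last condition. Both languages are regular.

Given the first condition, we may replace $M_j$ by $X_j$ in the definition of a mark. Being marked and having a marked node strictly below then become $\equiv_{j+1}$-invariant tests. So both languages are universal over such tests. The greatest depth of a marked node also becomes $\equiv_{j+1}$-invariant. It is odd on $A_{j+1}$ and even on $B_{j+1}$, which proves (1).

For (2), consider $\theta_\mu$ with $\theta$ of level $2j$. Take $e,m$ from (4), and let $n$ exceed the size of the monoid. For $1\le t\le n$, let $c_t$ have a single node at each depth $0,\dots,n$. Every node has the summand $e$, and those at depths $1,\dots,t$ also have the summand $bm$.

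Nodes of equal depth in these forests are $\theta$-equivalent. So the $\theta$-path $u_i$ to depth $i$ is independent of $t$, and
$$\Pi_\theta(c_t)=\Pi_\theta(c_{t-1})\cup u_t\,\Pi_\theta(bm).$$
Choose $1\le s<t\le n$ with $\mu(u_s)=\mu(u_t)$. Then $c_{t-1}\mathrel{\theta_\mu}c_t$. One of these forests is in $A_{j+1}$, the other is in $B_{j+1}$, and their sum is in neither.

*From $A_j,B_j$ to $T_j,M_j$.* Put
$$T_j=\{h: l^{-1}h,\ r^{-1}h\in A_j\cup B_j\},\qquad M_j=\{h: l^{-1}h,\ r^{-1}h\in A_j\}.$$
Regularity and (3) follow from (1) and Proposition 6. For (4), consider $\theta_\mu$ with $\theta$ of level $2j-1$, and take $f\mathrel\theta g$ from (2). Put
$$m=lf+rf,\qquad e=b(lf+rg)+b(lg+rf).$$
The forests $m$, $lf+rg$ and $lg+rf$ are $\theta$-equivalent. Hence $\Pi_\theta(bm)\subseteq\Pi_\theta(e)$, and $\theta_\mu$ relates $e+bm$ to $e$. ∎

*Proof of Theorem 11(2).* By Lemmas 16 and 17, the regular language $\Box(A_{k-1}\cup B_{k-1})$ is $\equiv_k$-invariant. It is not $D\theta$-invariant for any $\theta$ of level $2k-3$, so it does not have level $2k-2$. Apply Propositions 4 and 7 to its syntactic algebra. ∎

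## 6 Undecidability of 3-Distributivity

**Theorem 18.** Fix $k\ge3$. No decidable class of finite forest algebras contains all divisors of wreath products of $k$ finite distributive algebras and contains only $k$-distributive algebras.

In particular, $k$-distributivity is undecidable, and so is dividing a product of $k$ finite distributive algebras. Both remain undecidable for algebras known to divide a product of $k+1$ finite distributive algebras.

We reduce from queue machines. Such a machine has a finite state set $P$, an alphabet $\Lambda$, a transition function $\delta$, and a nonempty word $h_p$ for each state $p$. Some states are accepting or rejecting, and these are the halting states. For nonhalting $p$ and $a\in\Lambda$, a step is
$$(p,aq)\to(\delta(p,a),qh_p).$$
The initial configuration $(p_0,q_0)$ has $p_0$ nonhalting and $q_0$ nonempty.

These machines simulate Turing machines by rotating the tape through a finite buffer. Hence no decidable set separates the machines that accept from those that reject. By recording the parity of time, we may give each state $p$ one of two colours $c_p$, so that each transition changes the colour. The other colour is written $\bar c_p$.

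**Lemma 19.** Given $j\ge2$ and a queue machine, one can construct languages $A,B$, universal over the languages of level $j$, such that:

1. if the machine rejects, a language of level $j$ separates $A$ from $B$;
2. if it accepts, there are $f\in A\setminus B$ and $g\in B\setminus A$ with $f\equiv_jg$ and $f+g\notin A\cup B$.

*Proof.* We begin with $j=2$. The alphabet consists of $\Lambda$, the two colours, a letter $d$, and two letters $p,p'$ for each state $p$. A letter $z$ also denotes the tree $z0$. We use the following terms.

- A *node* is the last forest of a trail with letters in $\Lambda$.
- A forest *carries* $z$ if it contains the tree $dz$.
- A forest $f$ has a *$c$-mark at $w\in\Lambda^*$*, for a colour $c$, if $wc\in\pi(f)$.
- A forest *encodes* $(p,q)$ if it has a $c_p$-mark at $q$ and no mark at a proper prefix of $q$.

A forest is *$p$-correct* if each of its trails $f_0,a_1,\dots,a_n,f_n$ with letters in $\Lambda$ satisfies:

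- (a) if $\bar c_p\in\pi(f_n)$, then there is $i$ such that $c_p\in\pi(f_i)$ and $h_p$ is a prefix of $a_{i+1}\cdots a_n$;
- (b) if $c_p\in\pi(f_n)$ and $c_p\notin\pi(f_i)$ for all $i<n$, then $h_p\bar c_p\in\pi(f_n)$.

Let $A$ be the set of forests in which, for every state $p$, each node carries $p$ if and only if it carries $p'$. Let $B$ be the set of forests satisfying:

- (i) some node carries $p_0$ and encodes $(p_0,q_0)$;
- (ii) for nonhalting $p$, each node carrying $p'$ is $p$-correct;
- (iii) if a node carries a nonhalting $p$ and contains $ag$ with $a\in\Lambda$, then $g$ carries $\delta(p,a)$ or $\delta(p,a)'$, or has no $\bar c_p$-mark;
- (iv) no node carries a rejecting state.

The singleton language $\{z0\}$ and the conditions on marks have level $1$. So carrying a letter has level $2$, and so does (i). It follows that $A$ and $B$ are universal over level $2$.

*Suppose the machine rejects.* Let $N$ be two more than the greatest queue length in the computation, and call a path *short* if its length is at most $N$. Let $\tau(f)$ be the set of pairs $(z,S)$ such that some node of $f$ carries $z$ and has $S$ as its set of short paths. The finitely many fibres of $\tau$ have level $2$. It suffices to refute $\tau(f)=\tau(g)$ for $f\in A$ and $g\in B$.

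This equality and the definition of $A$ imply:

$(*)$ A node of $g$ carrying $p$ or $p'$ has the same short paths as some node of $g$ carrying $p$, and as some node of $g$ carrying $p'$.

We show that for each nonhalting configuration $(p,q)$ of the computation, some node $x$ of $g$ carries $p$ and encodes $(p,q)$. Initially this is (i). Given $x$, let $(p^+,q^+)$ be the next configuration, so that $qh_p=aq^+$ for a letter $a$.

By $(*)$ and (ii), $x$ has the short paths of a $p$-correct forest. By (b), it has a $\bar c_p$-mark at $aq^+$. By (a), it has no $\bar c_p$-mark at a proper prefix of $aq^+$. Choose $ay\in x$ such that $y$ has a $\bar c_p$-mark at $q^+$. By (iii), $y$ carries $p^+$ or $(p^+)'$.

If $p^+$ is rejecting, $(*)$ contradicts (iv). Otherwise, note that $y$ has no $c_{p^+}$-mark at a proper prefix of $q^+$. By $(*)$ and condition (a) for $p^+$, it has no mark of the other colour there either. Thus $y$ encodes $(p^+,q^+)$, and $(*)$ supplies the next node. Since the computation rejects, we eventually reach the contradiction.

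*Suppose the machine accepts,* with computation $(p_0,q_0),\dots,(p_n,q_n)$. Write $q_0h_{p_0}\cdots h_{p_{n-1}}=a_1\cdots a_m$. Then $q_s=a_{s+1}\cdots a_{e_s}$, where $e_0<\dots<e_n=m$ and $s<e_s$.

Let $u=d\bigl(\sum_{p\in P}(p+p')\bigr)$. For $S\subseteq\{0,\dots,n\}$ and $0\le i\le m$, define
$$C(S,i)=u+\sum_{s\in S,\ e_s=i}c_{p_s}+a_{i+1}C(S,i+1),$$
omitting the last summand for $i=m$. No node of these forests carries a letter. The forest $C_s=C(\{s,\dots,n\},s)$ encodes $(p_s,q_s)$, and it is $p_s$-correct if $s<n$.

Put $G'_s=C_s+dp'_s$, $G_n=C_n+dp_n$ and $F_n=G_n+G_n'$. For $s<n$, with $a=a_{s+1}$, put
$$\begin{aligned}
G_s&=u+dp_s+aG_{s+1}+aG'_{s+1}+aC(\{s\},s+1),\\
F_s&=C_s+dp_s+dp'_s+aF_{s+1}+aC(\{s\},s+1).
\end{aligned}$$
By downward induction, $F_s$, $G_s$ and $G_s'$ all have the same ordinary paths as $C_s$. Lemma 2 then gives $F_s\equiv_2G_s+G_s'$, again by downward induction. Hence
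$$f=a_1F_0\ \equiv_2\ a_1G_0+a_1G_0'=g.$$
By construction, $f\in A$ and $g\in B$. The node $G_0$ violates the condition defining $A$. The node $F_0$ violates (iii), because it contains $a_1C(\{0,\dots,n\},1)$. This proves (2).

*From $j$ to $j+1$.* Choose distinct letters $a,l,r$. Let $A^+$ consist of the forests that contain a tree with root $a$, and in which every tree $ah$ has $l^{-1}h$ and $r^{-1}h$ both in $A$ or both in $B$. For $B^+$, require instead that one is in $A$ and the other in $B$. By Proposition 6, both languages are universal over level $j+1$.

Suppose $X$ has level $j$ and separates $A$ from $B$. The condition that some tree $ah$ satisfies $l^{-1}h\in X\Leftrightarrow r^{-1}h\in X$ has level $j+1$ and separates $A^+$ from $B^+$. If $f,g$ satisfy (2), then
$$a(lf+rf)+a(lg+rg)\quad\text{and}\quad a(lf+rg)+a(lg+rf)$$
satisfy (2) for $A^+,B^+$ and $j+1$. ∎

*Proof of Theorem 18.* Take $A,B$ from Lemma 19 with $j=k-1$. The language $\Box(A\cup B)$ always has level $k+1$, and its syntactic algebra is computable. By Lemma 16, the language has level $k$ if the machine rejects, and it is not $\equiv_k$-invariant if the machine accepts. By Propositions 4 and 7, a decidable class as in the theorem would separate the rejecting machines from the accepting ones. ∎

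## 7 Discussion

The threshold in Theorem 18 is exact, since 2-distributivity is decidable [4]. If more factors are allowed, decidable classes reappear.

**Corollary 20.** For each $k\ge2$ there is a decidable class that contains all finite $k$-distributive algebras, and whose members all divide wreath products of $3k-3$ finite distributive algebras.

*Proof.* Fix a morphism $\phi$ onto the given algebra. Search in parallel for such a decomposition and for forests $f\equiv_kg$ with $\phi(f)\ne\phi(g)$. By Theorem 11, at least one search succeeds. Accept if the decomposition is found first. ∎

We have not determined $n(k)$ for $k\ge3$. The first open value is $n(3)\in\{5,6\}$. If the approximator in Lemma 13 could be taken of level $\ell+1$, the same proof would give $n(k)=2k-1$. Because it relies on Lemma 9, the proof also gives no explicit bound on the sizes of the factors.

Finally, Theorem 18 concerns a fixed $k$. It is stated in [4] that being $k$-distributive for *some* $k$ is decidable, following [10], where a slightly different law is used. We have neither used nor verified this for the present definition, and we draw no conclusion about definability in full PDL.

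## Appendix A. Proving the Absorption Lemma

Let $\mathcal Q$ be a complete $(j+1)$-family. A forest that absorbs a witness acquires new paths, which may have to be absorbed in turn. We record such chains of absorptions in terms, and use Lemma 9 to bound the length of the chains that matter.

### A.1 Chains and terms

For a word of finite subsets of $\mathcal Q$, define a language $K$ inductively. Let $K(\epsilon)=H$. Let $K(S_1\cdots S_n)$ be the set of all $f$ such that
$$f\sqsubseteq U_1+\dots+U_m\quad\text{for some } m\ge1\text{ and } U_i\equiv_jf\text{ with }U_i\in K(S_1\cdots S_{n-1})\cap\textstyle\bigcup S_n .$$
Each of these languages is downward closed under $\sqsubseteq$, and closed under sums of $\equiv_j$-equivalent members. Hence $K(S_1\cdots S_n)\subseteq K(S_1\cdots S_{n-1})$. The inductive step is monotone. So $K$ can only shrink when an entry is inserted or some $\bigcup S_i$ is made smaller.

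A *chain* is a word $\sigma=\Gamma_1\cdots\Gamma_n$ of finite subsets of $\Sigma\times\mathcal Q$. Put $a^{-1}\Gamma=\{Y:(a,Y)\in\Gamma\}$, define $a^{-1}\sigma$ entrywise, and let
$$K^\circ(\sigma)=\{f: g\in K(a^{-1}\sigma)\text{ for all }ag\in f\}.$$
Apply the definition of $K$ to the trees of a forest $f\in K^\circ(\sigma\Gamma)$. This yields a *cover* of $f$, that is, a finite set of trees $aU$ such that:

- $U\in K(a^{-1}\sigma)$, and $aU$ matches a pair of $\Gamma$;
- $f+aU\equiv_jf$;
- each nonempty $\equiv_j$-path of $f$ is a $\equiv_j$-path of one of these trees.

A *body* is a pair $\rho=(\Gamma,\Delta)$ of finite sets $\Gamma\subseteq\Sigma\times\mathcal Q$ and $\Delta\subseteq\mathcal Q$. Put $E_\rho=\langle\Gamma\rangle\cap\bigcap_{Z\in\Delta}{\uparrow}Z$. Then
$$T\in E_\rho,\quad aU\text{ matches a pair of }\Gamma,\quad T+aU\equiv_jT\ \Longrightarrow\ T+aU\in E_\rho.\tag{1}$$

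For $Y\in\mathcal Q$, put $E_Y=Y$. Our terms are the pairs $(X,\sigma)$, where $X$ is a body or a member of $\mathcal Q$, and $\sigma$ is a chain. The *value* of such a term is the $j$-set
$$V(X,\sigma)=[E_X\cap K^\circ(\sigma)]_j .$$
The map $V$ is antitone, so its values lie in a complete $j$-family. Let $J$ be an approximator of level $\ell$ for this family that respects intersections. Write $J(X,\sigma)$ for $J(V(X,\sigma))$.

Lemma 9 gives a closure operator on $\mathcal Q$ with $J(t)=J(\overline t)$. It also gives a number $N$, the greatest length of a chain in $\mathcal B$, such that
$$\text{for each }(X,\sigma),\text{ some subword }\sigma_0\text{ of }\sigma\text{ has }|\sigma_0|\le N\text{ and }J(X,\sigma_0)=J(X,\sigma).\tag{2}$$

### A.2 An automaton on chains

A *rule* is a pair $(\rho,C)$ with $\rho$ a body, $C=\overline C\in\mathcal Q$ and $E_\rho\subseteq C$. There are finitely many possibilities for $(\overline\rho,C)$. Select one rule for each that occurs, and use only these rules from now on.

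We write $\Gamma_r$, $E_r$, $V(r,\sigma)$ and $J(r,\sigma)$ for the data given by the body of a rule $r$. A rule $(\rho,C)$ is a rule *for* $Y$ if $C\subseteq\overline Y$. A chain is *reduced* if its entries are unions of sets $\Gamma_r$. There are finitely many reduced chains of each length.

Given $\sigma=\Gamma_1\cdots\Gamma_n$ and a tree $ag$, define successively
$$R_i=\{r: r\text{ is a rule for some }Y\in a^{-1}\Gamma_i,\ g\in J(r,\Gamma'_1\cdots\Gamma'_{i-1})\},\qquad\Gamma'_i=\bigcup_{r\in R_i}\Gamma_r .$$
If all $R_i$ are nonempty, put $\sigma\cdot ag=\Gamma_1'\cdots\Gamma_n'$. Otherwise $\sigma\cdot ag$ is undefined. The sets $V(r,\Gamma'_1\cdots\Gamma'_{i-1})$ with $r\in R_i$ are the *side values* of this step.

Recursively, say that $\sigma$ *admits* $f$ if, for each $ag\in f$, the chain $\sigma\cdot ag$ is defined and admits $g$. For fixed $\sigma$, this is a universal condition whose tests are values of $J$. It therefore has level $\ell+1$.

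Call $\sigma_0$ a *weakening* of $\sigma$ if it results from deleting some entries and adding pairs to others. Then $J(X,\sigma)\subseteq J(X,\sigma_0)$. By induction along the entries, if $\sigma\cdot ag$ is defined, then $\sigma_0\cdot ag$ is defined and is a weakening of it. Consequently,
$$\text{if }\sigma\text{ admits }f,\text{ then so does every weakening of }\sigma.\tag{3}$$

**Lemma 21.** Let $\sigma'=\sigma\cdot ag$. Every forest of $K^\circ(\sigma')$ that lies in all side values of this step belongs to $K(a^{-1}\overline\sigma)$.

*Proof.* Write $a^{-1}\overline\sigma=S_1\cdots S_n$. We show by induction on $i$ that every $f\in K^\circ(\Gamma_1'\cdots\Gamma'_i)$ lying in all side values belongs to $K(S_1\cdots S_i)$. The case $i=0$ is trivial.

For each $r\in R_i$, the corresponding side value provides a forest $T_r\equiv_jf$ in $E_r\cap K^\circ(\Gamma_1'\cdots\Gamma'_{i-1})$. Take a cover of $f$. Each of its trees matches a pair of some $\Gamma_r$ with $r\in R_i$; add it to that $T_r$. By (1), the enlarged forests retain all the stated properties.

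Being $\equiv_j$-equivalent to $f$, they lie in all side values. By induction they belong to $K(S_1\cdots S_{i-1})$. They also belong to $\bigcup S_i$, because $E_r\subseteq\overline Y$ for some $Y\in a^{-1}\Gamma_i$. Finally, $f\sqsubseteq\sum_{r\in R_i}T_r$. ∎

### A.3 The approximator

Let $f\in I(Y)$ if there is a rule $r$ for $Y$ such that, for every reduced chain $\sigma$ of length at most $N$ admitting $f$,
$$f\in J(r,\sigma)\quad\text{and}\quad\sigma\Gamma_r\text{ admits }f.\tag{4}$$
The language $I(Y)$ has level $\ell+1$. It depends only on $\overline Y$ and is monotone in $Y$. For reduced chains of any length,
$$f\in I(Y)\text{ and }\sigma\text{ admits }f\ \Longrightarrow\ f\in J(Y,\sigma).\tag{5}$$
Indeed, take $\sigma_0$ from (2) for the term $(Y,\sigma)$. By (3) and (4), $f\in J(r,\sigma_0)\subseteq J(\overline Y,\sigma_0)=J(Y,\sigma)$. Since the empty chain admits every forest, (5) gives $I(\emptyset)=\emptyset$.

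It remains to show that $I$ respects absorption; the sum rule is the case $\Delta=\emptyset$. Let $\rho=(\Gamma,\Delta)$ with $E_\rho\subseteq Y$, and let
$$f\in\langle I\Gamma\rangle\cap\bigcap_{Z\in\Delta}I(Z).$$
Since $I$ depends only on closures, we may replace $(\rho,\overline Y)$ by the corresponding selected rule $r$, whose body we again call $(\Gamma,\Delta)$. Let $\sigma$ be a reduced chain of length at most $N$ that admits $f$. We verify (4) in three steps.

*Step 1: $\sigma\Gamma$ admits $f$.* Let $ag\in f$, and choose $(a,X)\in\Gamma$ with $g\in I(X)$. The chain $\sigma'=\sigma\cdot ag$ admits $g$. By (4), there is a rule $r'$ for $X$ such that $g\in J(r',\sigma')$ and $\sigma'\Gamma_{r'}$ admits $g$. Thus $(\sigma\Gamma)\cdot ag$ is defined and is a weakening of $\sigma'\Gamma_{r'}$. By (3), it admits $g$.

*Step 2: $f\in J((\Gamma,\emptyset),\sigma)$.* Consider each $ag\in f$ and each $(a,X)\in\Gamma$ with $g\in I(X)$. Let $W$ be the intersection of $V(X,\sigma\cdot ag)$ with the side values of this step. By (5) and the definition of the sets $R_i$, and since $J$ respects intersections, we have $g\in J(W)$. By Lemma 21,
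$$W\subseteq[X\cap K(a^{-1}\overline\sigma)]_j .$$
Let $\Gamma^*$ collect all these pairs $(a,W)$. Then $f\in\langle J\Gamma^*\rangle$. Every pair of $\Gamma$ has been used, so $\langle\Gamma^*\rangle\subseteq V((\Gamma,\emptyset),\overline\sigma)$. The sum rule gives $f\in J((\Gamma,\emptyset),\overline\sigma)=J((\Gamma,\emptyset),\sigma)$.

*Step 3: $f\in J(r,\sigma)$.* By Step 1 and (5), $f\in J(Z,\sigma\Gamma)$ for each $Z\in\Delta$. Since $J$ respects intersections, it suffices to prove
$$V((\Gamma,\emptyset),\sigma)\cap\bigcap_{Z\in\Delta}V(Z,\sigma\Gamma)\subseteq V(r,\sigma).$$
A forest on the left is $\equiv_j$-equivalent to some $T\in\langle\Gamma\rangle\cap K^\circ(\sigma)$ and to forests $f_Z\in Z\cap K^\circ(\sigma\Gamma)$. Add to $T$ a cover of each $f_Z$. The result keeps its $\equiv_j$-class, remains in $\langle\Gamma\rangle\cap K^\circ(\sigma)$, and lies above every $f_Z$. So it belongs to $E_r\cap K^\circ(\sigma)$. This proves Lemma 12. ∎

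## Appendix B. Proving the Intersection Lemma

Let $\mathcal Q$ be a $(j+1)$-family. Take a complete $(j+1)$-family $\mathcal P$ containing $\mathcal Q$ and all sets $[\langle\Gamma\rangle]_{j+1}$ with $\Gamma\subseteq\Sigma\times\mathcal Q$ finite.

### B.1 A finite semilattice

For finite nonempty $S\subseteq\mathcal P$, let $\nabla S$ be the set of forests in $\bigcap_{Z\in S}{\uparrow}Z$ that are $\equiv_{j+1}$-equivalent to a nonempty sum of members of $\bigcup S$. This is a $(j+1)$-set, and $\nabla\{Z\}=Z$.

If $T\in\nabla S$, the summands can all be chosen $\equiv_j$-equivalent to $T$. To see this, add to each summand from $Z$ a member of $Z$ that lies below $T$.

For a finite set $s$ of such sets $S$, put $V(s)=\bigcap_{S\in s}\nabla S$. The map $V$ is antitone, so its values form a $(j+1)$-family containing $\mathcal P$. Let $J$ be an approximator of level $\ell$ for this family that respects absorption.

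Now consider terms of the same shape as $s$, but with pairs $(Z,Z')\in\mathcal P^2$ as entries, each pair standing for $Z\cap Z'$. Applying Lemma 9 to these terms gives a closure operator of finite range on $\mathcal P$. Replacing an occurrence of $Z\cap Z'$ in $s$ by $\overline Z\cap Z'$ then leaves $J(V(s))$ unchanged. Here sets may be written as lists with repetitions.

The equivalence generated by the pairs $(Z\cap Z',\overline Z\cap Z')$ is a congruence of $(\mathcal P,\cap)$. It has finite index, as it relates $Z$ to $\overline Z$. Let $(M,\wedge)$ be the quotient, and let $\eta:\mathcal P\to M$ be the quotient map.

The language $J(V(s))$ depends only on the image of $s$ under $\eta$. We may therefore write $J(s)$ when $s$ is a set of nonempty subsets of $M$. Put $W_m=J(\{\{m\}\})$, so that $W_{\eta(Z)}=J(Z)$. The languages $W_m$ are monotone in $m$ for the semilattice order.

Draw an edge $m\xrightarrow{a}m'$ if there are $Z,Z'\in\mathcal P$ with
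$$\eta(Z)=m,\qquad\eta(Z')=m',\qquad Z+aZ'\subseteq Z .$$
Fix one such *witnessing pair* for each edge. Intersecting witnessing pairs shows that
$$m_1\xrightarrow{a}m_1'\ \text{ and }\ m_2\xrightarrow{a}m_2'\ \Longrightarrow\ m_1\wedge m_2\xrightarrow{a}m_1'\wedge m_2'.\tag{6}$$

### B.2 Runs

Let $X=(X_m)_{m\in M}$ be a tuple of languages. An *$X$-run* on a trail $f_0,a_1,\dots,a_n,f_n$ is a sequence of edges $m_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}m_n$ with $f_i\in X_{m_i}$ for all $i\ge0$.

Let $X^\forall_m$ be the set of forests all of whose trails have an $X$-run starting at $m$. Then $X_m^\forall\subseteq X_m$. By Proposition 6, this operation raises the level by one.

**Lemma 22.** Let $s$ be a set of nonempty subsets of $M$. Suppose that for each $S\in s$, the forest $f$ lies in $W_m$ for all $m\in S$, and every trail of $f$ has a $W$-run starting in $S$. Then $f\in J(s)$.

*Proof.* We use induction on the height of $f$. For $ag\in f$ and $S\in s$, put
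$$S_{ag}=\{m': g\in W_{m'}\text{ and }m\xrightarrow{a}m'\text{ for some }m\in S\},$$
and let $s_{ag}=\{S_{ag}:S\in s\}$. The hypothesis holds for $g$ and $s_{ag}$, so $g\in J(s_{ag})$.

Lift each $S$ to a finite set $\widetilde S\subseteq\mathcal P$ with image $S$, containing the first component of the witnessing pair of every edge leaving a member of $S$. Lift $S_{ag}$ to the set $\widetilde S_{ag}$ of second components for the $a$-edges from $S$ to $S_{ag}$. This defines $\tilde s$ and $\tilde s_{ag}$. Put
$$\Gamma=\{(a,V(\tilde s_{ag})):ag\in f\},\qquad\Delta=\textstyle\bigcup\tilde s .$$
Then $f\in\langle J\Gamma\rangle\cap\bigcap_{Z\in\Delta}J(Z)$. Since $J$ respects absorption, it suffices to show that every $T\in\langle\Gamma\rangle\cap\bigcap_{Z\in\Delta}{\uparrow}Z$ belongs to $\nabla\widetilde S$ for each $S\in s$.

For $Z\in\widetilde S$, choose $f_Z\in Z$ with $f_Z\sqsubseteq T$. Each tree $aT'$ of $T$ has $T'\in\nabla\widetilde S_{ag}$ for some $g$. Write $T'\equiv_{j+1}\sum_ih_i$ with $h_i\equiv_jT'$ and $h_i\in\bigcup\widetilde S_{ag}$. By Lemma 2, $aT'\equiv_{j+1}\sum_iah_i$.

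By the choice of the lifts, each $i$ has some $Z_i\in\widetilde S$ with $f_{Z_i}+ah_i\in Z_i$. Summing over all trees of $T$ gives
$$T\equiv_{j+1}\sum_{Z\in\widetilde S}f_Z+\sum_{aT'\in T}\sum_i(f_{Z_i}+ah_i).$$
Every summand lies in $\bigcup\widetilde S$, as required. ∎

### B.3 The approximator

Define
$$U_m=\bigcup\{W^\forall_{m_1}\cap\dots\cap W^\forall_{m_n}: n\ge1,\ m_1\wedge\dots\wedge m_n=m\}.$$
These languages have level $\ell+1$. For $s=\{\{m_1\},\dots,\{m_n\}\}$ we have $J(s)=W_{m_1\wedge\dots\wedge m_n}$. So Lemma 22 and the definition give
$$W_m^\forall\subseteq U_m\subseteq W_m,\qquad U_m\cap U_{m'}\subseteq U_{m\wedge m'}.\tag{7}$$
For $Y\in\mathcal Q$, put
$$I(Y)=\bigcup_{m\le\eta(Y)}U_m^\forall .$$
This map has level $\ell+2$, has finite range and is monotone. By (7), $I(Y)\subseteq J(Y)$, so $I$ sends $\emptyset$ to $\emptyset$.

*Intersections.* By (6) and (7), the pointwise meet of two $U$-runs is a $U$-run. Hence $U^\forall_m\cap U^\forall_{m'}\subseteq U^\forall_{m\wedge m'}$, and $I$ respects intersections.

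*The sum rule.* Suppose $\langle\Gamma\rangle\subseteq Y$ and $f\in\langle I\Gamma\rangle$. Put $Z=[\langle\Gamma\rangle]_{j+1}$ and $m=\eta(Z)\le\eta(Y)$. The sum rule for $J$ gives $f\in W_m$.

For each $ag\in f$, there are $(a,X)\in\Gamma$ and $m'\le\eta(X)$ with $g\in U^\forall_{m'}$. The class $m'$ has a representative $Z'\subseteq X$, and then $Z+aZ'\subseteq Z$. So $m\xrightarrow{a}m'$.

By (7), $U$-runs are $W$-runs. Prefixing these edges therefore shows that $f\in W^\forall_m\subseteq U_m$. The same runs are then $U$-runs, and $f\in U_m^\forall\subseteq I(Y)$.

*Separation.* The language $I'(Y)=\bigcup_{m\le\eta(Y)}U_m$ has level $\ell+1$ and contains $I(Y)$. If $Y\cap Y'=\emptyset$, then (7) gives $I'(Y)\cap I'(Y')\subseteq W_{\eta(\emptyset)}=\emptyset$. So $I'(Y)$ separates $I(Y)$ from $I(Y')$. This proves Lemma 13. ∎
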